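# A short proof of the PAC bound for covariate adjustment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Covariate adjustment is a standard way to estimate a causal effect from observational data. Choo, Squires, Bhattacharyya and Sontag proved a PAC bound for its empirical version on discrete distributions, using Poissonization, a split into heavy and light covariate values, and distribution learning. We give a proof that needs only two applications of Hoeffding's inequality and one of Markov's inequality. It shows that $O\big(\frac{d}{\varepsilon\alpha}+\frac{\log(1/\delta)}{\varepsilon^2\alpha}\big)$ samples suffice, where $d$ is the number of covariate values and $\alpha$ is the positivity parameter. This removes the term $d/\varepsilon^2$ from their bound and answers their first open question. We also derive their guarantees for smaller adjustment sets from one identity, together with the conditional independence tester that they use.

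## 1 Introduction

Consider discrete random variables $\mathbf V$ whose joint distribution $\mathbb P$ can be accessed only through i.i.d. samples. Fix disjoint treatments $\mathbf X\subset\mathbf V$ and outcomes $\mathbf Y\subset\mathbf V$, along with values $\mathbf x$ and $\mathbf y$. The target is $\mathbb P_{\mathbf x}(\mathbf y)$, the probability of $\mathbf Y=\mathbf y$ after an intervention sets $\mathbf X=\mathbf x$. Choo et al. (2025) study the following task.

**PAC causal effect estimation.** From samples of $\mathbb P$, compute a number that lies within $\varepsilon$ of $\mathbb P_{\mathbf x}(\mathbf y)$ with probability at least $1-\delta$.

For a set $\mathbf A\subseteq\mathbf V\setminus(\mathbf X\cup\mathbf Y)$ with alphabet $\Sigma_{\mathbf A}$, put

$$
T_{\mathbf A}=\sum_{\mathbf a}\mathbb P(\mathbf a)\,\mathbb P(\mathbf y\mid\mathbf x,\mathbf a),
\qquad
\alpha_{\mathbf A}=\min_{\mathbf a}\mathbb P(\mathbf x\mid\mathbf a).
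\tag{1}
$$

A set $\mathbf Z$ is a *valid adjustment set* if $T_{\mathbf Z}=\mathbb P_{\mathbf x}(\mathbf y)$. The *plug-in estimator* $\widehat T_{\mathbf A}$ replaces the probabilities in $T_{\mathbf A}$ by empirical frequencies, with $0/0$ read as any number in $[0,1]$.

Zeng et al. (2024) bounded the mean squared error of this estimator. The estimation theorem of Choo et al. (2025, Theorem 1) shows that it achieves error $\varepsilon$ with probability $1-\delta$ from

$$
\widetilde O\left(\left(\frac{|\Sigma_{\mathbf A}|}{\varepsilon\alpha_{\mathbf A}}+\frac1{\varepsilon^2\alpha_{\mathbf A}}+\frac{|\Sigma_{\mathbf A}|}{\varepsilon^2}\right)\log\frac1\delta\right)
\tag{2}
$$

samples. They ask whether the third term is needed. Our purpose is to give a simpler proof of this theorem.

### 1.1 Main results

We obtain (2) for the same estimator under the same hypotheses, in a stronger form.

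**Theorem 1 (Estimation error).** *Fix (1) a failure probability $\delta\in(0,1)$, (2) a sample size $n\ge1$, and (3) a set $\mathbf A\subseteq\mathbf V\setminus(\mathbf X\cup\mathbf Y)$ with $\alpha_{\mathbf A}>0$. Let $L=\ln(5/\delta)$. With probability at least $1-\delta$,*

$$
|\widehat T_{\mathbf A}-T_{\mathbf A}|\le 2\sqrt{\frac{L}{n\alpha_{\mathbf A}}}+\frac{2(|\Sigma_{\mathbf A}|+L)}{n\alpha_{\mathbf A}}.
\tag{3}
$$

*For $\varepsilon\in(0,1]$, the right side is at most $\varepsilon$ whenever*

$$
n\ge\frac{4|\Sigma_{\mathbf A}|}{\varepsilon\alpha_{\mathbf A}}+\frac{16\ln(5/\delta)}{\varepsilon^2\alpha_{\mathbf A}}.
\tag{4}
$$

Compared with (2), the third term and the hidden logarithms are gone, and $\log(1/\delta)$ no longer multiplies the alphabet size.

The other three theorems of Choo et al. concern the search for a smaller adjustment set. We derive them as well, so that the whole route to their overall PAC bound is available in short form. The following notions are adapted from their paper.

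**Definition 2.** For disjoint $\mathbf U,\mathbf W,\mathbf C\subseteq\mathbf V$, let

$$
\Delta(\mathbf U,\mathbf W\mid\mathbf C)=\sum_{\mathbf u,\mathbf w,\mathbf c}\mathbb P(\mathbf w,\mathbf c)\,\big|\mathbb P(\mathbf u\mid\mathbf w,\mathbf c)-\mathbb P(\mathbf u\mid\mathbf c)\big|.
$$

- A set $\mathbf S\subseteq\mathbf A$ is an *$\varepsilon$-Markov blanket* if $\Delta(\mathbf X,\mathbf A\setminus\mathbf S\mid\mathbf S)\le\varepsilon$, and a *Markov blanket* if this quantity is zero.
- A set $\mathbf B\subseteq\mathbf A$ is a *screening set* for $\mathbf S$ if $\Delta(\mathbf Y,\mathbf S\setminus\mathbf B\mid\mathbf X\cup\mathbf B)=0$.
- A query $(\mathbf U,\mathbf W\mid\mathbf C)$ is *$\varepsilon$-testable* if $\mathbf W=\varnothing$ or $\varepsilon^{-4}\ge|\Sigma_{\mathbf C}|\max\{|\Sigma_{\mathbf U}|,|\Sigma_{\mathbf W}|,|\Sigma_{\mathbf C}|\}$. A blanket or screening set is $\varepsilon$-testable if its defining query is.

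Testability is the smallness condition on $\varepsilon$ that Choo et al. assume in their Section 2.3 and leave implicit in their theorem statements. Their screening sets must satisfy a second independence condition. Omitting it only strengthens part (b) below.

**Theorem 3 (Smaller adjustment sets).** *Fix (1) $\varepsilon,\delta\in(0,1)$ and (2) a set $\mathbf A$ as in Theorem 1. Let $m=\varepsilon^{-2}\sqrt{|\Sigma_{\mathbf X}||\Sigma_{\mathbf A}|}\,(|\mathbf A|+\ln(2/\delta))$. Each of the following tasks can be solved with probability at least $1-\delta$.*

*(a) From $O(m)$ samples, find an $\varepsilon$-Markov blanket $\mathbf S$ with $|T_{\mathbf S}-T_{\mathbf A}|\le\varepsilon/\alpha_{\mathbf S}$. The set $\mathbf S$ has no more variables than any $\varepsilon$-testable Markov blanket.*

*(b) From an $\varepsilon$-Markov blanket $\mathbf S$ and $O(m\sqrt{|\Sigma_{\mathbf Y}|})$ samples, find $\mathbf S'\subseteq\mathbf A$ with $|\Sigma_{\mathbf S'}|\le|\Sigma_{\mathbf S}|$ and $|T_{\mathbf S'}-T_{\mathbf A}|\le2\varepsilon/\alpha_{\mathbf S}$. The set $\mathbf S'$ has no more variables than any $\varepsilon$-testable screening set $\mathbf B$ for $\mathbf S$ with $|\Sigma_{\mathbf B}|\le|\Sigma_{\mathbf S}|$, including $\mathbf S$ itself.*

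Once constant variables are discarded, $|\mathbf A|\le\log_2|\Sigma_{\mathbf A}|$. The factor $|\mathbf A|$ is therefore absorbed by the $\widetilde O$ in their bounds.

**Theorem 4 (Overall PAC bound).** *Fix (1) $\delta\in(0,1)$, (2) a sample size $n$, and (3) a valid adjustment set $\mathbf Z$ with $\alpha_{\mathbf S}\ge\alpha>0$ for all $\mathbf S\subseteq\mathbf Z$. For a sufficiently large absolute constant $c$, let*

$$
\eta=c\,\big(|\Sigma_{\mathbf X}||\Sigma_{\mathbf Y}||\Sigma_{\mathbf Z}|\big)^{1/4}\sqrt{\frac{|\mathbf Z|+\ln(2/\delta)}{n}}.
$$

*From $n$ samples one can compute $\mathbf S^*\subseteq\mathbf Z$ and a plug-in estimate $\widehat T_{\mathbf S^*}$ such that, with probability at least $1-\delta$,*

$$
|\widehat T_{\mathbf S^*}-\mathbb P_{\mathbf x}(\mathbf y)|=O\left(\frac{|\Sigma_{\mathbf S^*}|}{n\alpha}+\frac\eta\alpha\right)
$$

*and $\mathbf S^*$ has no more variables than any $\eta$-testable Markov blanket in $\mathbf Z$.*

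### 1.2 Overview of the techniques

The original proof of (2) weights the error at each value $\mathbf a$ by its true probability $\mathbb P(\mathbf a)$. It Poissonizes the sample, separates heavy values from light ones with a tuned threshold, and conditions on every heavy value being well sampled. A leftover sum with data-dependent coefficients is then controlled by learning $\mathbb P(\mathbf A)$ in total variation. That last step costs $|\Sigma_{\mathbf A}|/\varepsilon^2$ samples.

Two changes remove all of these steps.

First, we weight the error at $\mathbf a$ by the *observed* count of $\mathbf a$. The leftover sum is then a sum of bounded i.i.d. variables. Conditioning on the observed covariates supplies independence across values.

Second, in the analysis only, we cap this weight at $2/\alpha_{\mathbf A}$ times the number of treated samples at $\mathbf a$. The capped weights satisfy the bound needed for Hoeffding's inequality on every sample, even when some values have no treated sample. The weight lost to the cap is controlled by a one-line exponential moment. Capping weights is a familiar device in importance sampling (Ionides, 2008; Bottou et al., 2013).

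For Theorems 3 and 4, one inequality replaces the separate bias calculations for blankets and screening sets.

**Lemma 5 (Misspecification error).** *If $\alpha_{\mathbf A}>0$, then for all $\mathbf S,\mathbf B\subseteq\mathbf A$,*

$$
|T_{\mathbf A}-T_{\mathbf B}|\le\frac{\Delta(\mathbf X,\mathbf A\setminus\mathbf S\mid\mathbf S)+\Delta(\mathbf Y,\mathbf S\setminus\mathbf B\mid\mathbf X\cup\mathbf B)}{\alpha_{\mathbf S}}.
$$

### 1.3 Organization

Section 2 states the two results that we import. Section 3 contains the entire proof of Theorem 1. Section 4 proves Lemma 5 and Theorems 3 and 4, and Section 5 concludes. Appendix A discusses earlier work and the origins of the ideas used.

## 2 Preliminaries

**Notation.** Bold capitals denote sets of variables, and bold lowercase letters denote their values. Values of probability zero are omitted from all sums and minima. The $i$th sample, restricted to the relevant variables, is $(\mathbf A_i,\mathbf X_i,\mathbf Y_i)$. We call it *treated* if $\mathbf X_i=\mathbf x$.

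### 2.1 A concentration bound

Apart from Markov's inequality, Theorem 1 uses only the following.

**Lemma 6 (Hoeffding, 1963, Theorem 2).** *Let $\xi_1,\dots,\xi_k$ be independent with mean zero, where $\xi_i$ takes values in an interval of length $c_i$. If $\sum_i c_i^2\le v$, then for every $L>0$,*

$$
\Pr\Big(\Big|\sum_i\xi_i\Big|>\sqrt{vL/2}\Big)\le2e^{-L}.
$$

### 2.2 A known conditional independence tester

The next result is needed only in Section 4. Choo et al. rely on the same tester.

**Lemma 7 (Canonne et al., 2018, Theorem 1.3 and Lemma 2.2).** *Let $\varepsilon,\delta\in(0,1)$ and let $(\mathbf U,\mathbf W\mid\mathbf C)$ be $\varepsilon$-testable. There is a test using $O\big(\varepsilon^{-2}\sqrt{|\Sigma_{\mathbf U}||\Sigma_{\mathbf W}||\Sigma_{\mathbf C}|}\,\ln(2/\delta)\big)$ samples that, with probability at least $1-\delta$, accepts if $\Delta(\mathbf U,\mathbf W\mid\mathbf C)=0$ and rejects if $\Delta(\mathbf U,\mathbf W\mid\mathbf C)>\varepsilon$.*

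The testability inequality makes the last term of their sample bound dominant, and a majority vote gives confidence $1-\delta$. By convention, the test always accepts when $\mathbf W=\varnothing$ and always rejects a query that is not testable.

## 3 Sample complexity of the plug-in estimator

**Proof of Theorem 1.** Write $d=|\Sigma_{\mathbf A}|$, $\alpha=\alpha_{\mathbf A}$ and $\mu_{\mathbf a}=\mathbb P(\mathbf y\mid\mathbf x,\mathbf a)$. Let $N_{\mathbf a}$ count the samples with $\mathbf A_i=\mathbf a$, and let $M_{\mathbf a}$ count the treated ones among them. Let $\widehat\mu_{\mathbf a}\in[0,1]$ be the fraction of these $M_{\mathbf a}$ samples with $\mathbf Y_i=\mathbf y$, so that $n\widehat T_{\mathbf A}=\sum_{\mathbf a}N_{\mathbf a}\widehat\mu_{\mathbf a}$.

Split each count as $N_{\mathbf a}=N'_{\mathbf a}+R_{\mathbf a}$, where

$$
N'_{\mathbf a}=\min\{N_{\mathbf a},\,2M_{\mathbf a}/\alpha\},
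\qquad
R_{\mathbf a}=\max\{0,\,N_{\mathbf a}-2M_{\mathbf a}/\alpha\}.
$$

Since $\sum_{\mathbf a}N_{\mathbf a}\mu_{\mathbf a}=\sum_i\mu_{\mathbf A_i}$ and $|\widehat\mu_{\mathbf a}-\mu_{\mathbf a}|\le1$,

$$
n\,|\widehat T_{\mathbf A}-T_{\mathbf A}|\le
\Big|\underbrace{\sum_{i=1}^n(\mu_{\mathbf A_i}-T_{\mathbf A})}_{K}\Big|
+\Big|\underbrace{\sum_{\mathbf a}N'_{\mathbf a}(\widehat\mu_{\mathbf a}-\mu_{\mathbf a})}_{J}\Big|
+\underbrace{\sum_{\mathbf a}R_{\mathbf a}}_{R}.
\tag{5}
$$

**1. Bounding $K$.** The variables $\mu_{\mathbf A_i}$ are i.i.d. in $[0,1]$ with mean $T_{\mathbf A}$. By Lemma 6, $|K|\le\sqrt{nL/2}$ except with probability $2e^{-L}$.

**2. Bounding $J$.** Condition on all the pairs $(\mathbf A_i,\mathbf X_i)$, which fixes every $M_{\mathbf a}$ and $N'_{\mathbf a}$. Because $N'_{\mathbf a}=0$ whenever $M_{\mathbf a}=0$,

$$
J=\sum_{i:\,\mathbf X_i=\mathbf x}\frac{N'_{\mathbf A_i}}{M_{\mathbf A_i}}\big(\mathbf 1[\mathbf Y_i=\mathbf y]-\mu_{\mathbf A_i}\big).
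$$

The summands are conditionally independent with mean zero. The squared lengths of their ranges add up to at most

$$
\sum_{\mathbf a:\,M_{\mathbf a}>0}\frac{N'_{\mathbf a}}{M_{\mathbf a}}\cdot N'_{\mathbf a}\le\frac2\alpha\sum_{\mathbf a}N_{\mathbf a}=\frac{2n}\alpha.
$$

By Lemma 6, $|J|\le\sqrt{nL/\alpha}$ except with probability $2e^{-L}$.

**3. Bounding $R$.** Now condition only on $\mathbf A_1,\dots,\mathbf A_n$. The counts $M_{\mathbf a}\sim\mathrm{Bin}(N_{\mathbf a},\mathbb P(\mathbf x\mid\mathbf a))$ are then independent. Since $1-e^{-1}\ge1/2$,

$$
\mathbb E\,e^{-M_{\mathbf a}}=\big(1-(1-e^{-1})\,\mathbb P(\mathbf x\mid\mathbf a)\big)^{N_{\mathbf a}}\le e^{-\alpha N_{\mathbf a}/2}.
$$

It follows that

$$
\mathbb E\,e^{\alpha R_{\mathbf a}/2}\le1+\mathbb E\,e^{\alpha N_{\mathbf a}/2-M_{\mathbf a}}\le2.
$$

Multiplying over $\mathbf a$ gives $\mathbb E\,e^{\alpha R/2}\le2^d\le e^d$. By Markov's inequality, $R\le2(d+L)/\alpha$ except with probability $e^{-L}$.

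**Combining the bounds.** The estimates in steps 2 and 3 hold for every value of the conditioning variables, so they hold unconditionally. The total failure probability is at most $5e^{-L}=\delta$. Substituting the three bounds into (5) and using $\alpha\le1$ gives (3).

Finally, (4) implies both $n\alpha\ge16L/\varepsilon^2$ and $n\alpha\ge4(d+L)/\varepsilon$. Each term of (3) is then at most $\varepsilon/2$. ∎

## 4 Finding smaller adjustment sets

### 4.1 Misspecification error

**Proof of Lemma 5.** For $\mathbf C\subseteq\mathbf A$, view $\pi_{\mathbf C}=\mathbb P(\mathbf x\mid\mathbf C)$ and $\mu_{\mathbf C}=\mathbb P(\mathbf y\mid\mathbf x,\mathbf C)$ as random variables. Then $T_{\mathbf C}=\mathbb E\mu_{\mathbf C}$. Let $w=\mathbf 1[\mathbf X=\mathbf x]/\pi_{\mathbf S}$, so that $\mathbb E[w\mid\mathbf A]=\pi_{\mathbf A}/\pi_{\mathbf S}$.

If $\mathbf S\subseteq\mathbf C$, conditioning on $(\mathbf X,\mathbf C)$ shows that $\mathbb E[w\,\mathbf 1[\mathbf Y=\mathbf y]]=\mathbb E[w\mu_{\mathbf C}]$. In particular, $\mathbb E[w\mu_{\mathbf A}]=\mathbb E[w\mu_{\mathbf S\cup\mathbf B}]$. Therefore

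$$
\begin{aligned}
T_{\mathbf A}-T_{\mathbf B}
&=\mathbb E[(1-w)(\mu_{\mathbf A}-\mu_{\mathbf B})]+\mathbb E[w(\mu_{\mathbf A}-\mu_{\mathbf B})]\\
&=\mathbb E\left[\frac{\pi_{\mathbf S}-\pi_{\mathbf A}}{\pi_{\mathbf S}}(\mu_{\mathbf A}-\mu_{\mathbf B})\right]+\mathbb E[w(\mu_{\mathbf S\cup\mathbf B}-\mu_{\mathbf B})].
\end{aligned}
$$

Using $\pi_{\mathbf S}\ge\alpha_{\mathbf S}$ and $|\mu_{\mathbf A}-\mu_{\mathbf B}|\le1$, we get

$$
\alpha_{\mathbf S}\,|T_{\mathbf A}-T_{\mathbf B}|\le\mathbb E|\pi_{\mathbf A}-\pi_{\mathbf S}|+\mathbb E\big[\mathbf 1[\mathbf X=\mathbf x]\,|\mu_{\mathbf S\cup\mathbf B}-\mu_{\mathbf B}|\big].
$$

The first expectation consists of those terms of $\Delta(\mathbf X,\mathbf A\setminus\mathbf S\mid\mathbf S)$ in which $\mathbf X=\mathbf x$. The second consists of those terms of $\Delta(\mathbf Y,\mathbf S\setminus\mathbf B\mid\mathbf X\cup\mathbf B)$ in which $\mathbf X=\mathbf x$ and $\mathbf Y=\mathbf y$. All other terms are nonnegative. ∎

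### 4.2 The two searches

These are the AMBA and BAMBA searches of Choo et al. Lemma 5 lets us omit one of the two tests in BAMBA.

**Proof of Theorem 3.** For (a), test $(\mathbf X,\mathbf A\setminus\mathbf S\mid\mathbf S)$ for every $\mathbf S\subseteq\mathbf A$. For (b), test $(\mathbf Y,\mathbf S\setminus\mathbf B\mid\mathbf X\cup\mathbf B)$ for every $\mathbf B\subseteq\mathbf A$ with $|\Sigma_{\mathbf B}|\le|\Sigma_{\mathbf S}|$. In each case, run all tests on one sample, with tolerance $\varepsilon$ and failure probability $\delta2^{-|\mathbf A|}$. Return an accepted set with the fewest variables. One exists, because $\mathbf A$ is accepted in (a) and $\mathbf S$ is accepted in (b).

**Sample complexity.** The product of the three alphabet sizes in a query is at most $|\Sigma_{\mathbf X}||\Sigma_{\mathbf A}|$ in (a), and at most $|\Sigma_{\mathbf X}||\Sigma_{\mathbf Y}||\Sigma_{\mathbf A}|$ in (b). Lemma 7 gives the stated sample sizes.

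**Correctness.** By a union bound, no test errs with probability at least $1-\delta$. In that event every testable query with $\Delta=0$ is accepted, which gives the size guarantees. Also, the query of the returned set has $\Delta\le\varepsilon$. The error bounds follow from Lemma 5, with $\mathbf B=\mathbf S$ in (a) and $\mathbf B=\mathbf S'$ in (b). ∎

### 4.3 Combining search and estimation

**Proof of Theorem 4.** If $\eta\ge1$, take $\mathbf S^*=\varnothing$, since the error never exceeds $1$. Otherwise, form three disjoint batches of $\lfloor n/3\rfloor$ samples and allow each stage failure probability $\delta/3$.

On the first batch, apply Theorem 3(a) with $\mathbf A=\mathbf Z$ and $\varepsilon=\eta$ to obtain $\mathbf S$. On the second, apply Theorem 3(b) to obtain $\mathbf S^*$. The batches are large enough when $c$ is large. If both stages succeed, then $|\mathbf S^*|\le|\mathbf S|$ gives the size guarantee, and $|T_{\mathbf S^*}-T_{\mathbf Z}|\le2\eta/\alpha$.

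Compute $\widehat T_{\mathbf S^*}$ on the third batch, which is independent of $\mathbf S^*$. Since $\ln(15/\delta)/n=O(\eta^2)$ and $\eta<1$, Theorem 1 gives

$$
|\widehat T_{\mathbf S^*}-T_{\mathbf S^*}|=O\left(\frac{|\Sigma_{\mathbf S^*}|}{n\alpha}+\frac\eta\alpha\right).
$$

The triangle inequality and $T_{\mathbf Z}=\mathbb P_{\mathbf x}(\mathbf y)$ finish the proof. ∎

## 5 Conclusion

We have shown the following.

1. The PAC bound for empirical covariate adjustment follows from the decomposition (5) and three elementary tail estimates. The term $|\Sigma_{\mathbf A}|/\varepsilon^2$ is unnecessary.
2. One identity controls the bias of both approximate Markov blankets and screening sets. Together with the tester of Canonne et al., it yields the search guarantees and the overall bound.

We leave two questions open.

1. Can the exhaustive searches be made computationally efficient at a similar sample cost? This is the second question of Choo et al.
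2. Estimators other than the plug-in can gain a logarithmic factor in the alphabet term (see Appendix A). Can they do so while keeping the dependence on $\alpha_{\mathbf A}$ and $\delta$ in (3)?

## Appendix A. Related work

### A.1 Estimation with discrete covariates

Besides Choo et al. (2025), the closest work is Zeng et al. (2024). For $d$ covariate values and propensities in $[\alpha,1-\alpha]$, they show that the plug-in estimator has mean squared error $O\big(d^2/(n\alpha)^2+1/(n\alpha)\big)$. They also show that its worst-case bias has order $\min\{1,d/(n\alpha)\}$ for $d\ge2$, which matches the alphabet term in (3).

Combining their theorem with a median of independent runs gives another PAC bound without the term $d/\varepsilon^2$. That route rests on their bias and variance analysis, changes the estimator, and multiplies $d$ by $\log(1/\delta)$. Section 3 needs neither a variance calculation nor an amplification step.

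For fixed $\alpha$, Zeng et al. also prove a minimax lower bound of order $d^2/(n\log n)^2+1/n$ when $d\lesssim n\log n$. Tan and Syrgkanis (2026) report a different estimator that attains this rate.

### A.2 Origins of the techniques

Conditioning first on covariates and then on treatments is standard. So is reading the plug-in estimator as inverse propensity weighting with empirical propensities. Both appear in Zeng et al. (2024).

Bounding a clipped weighted sum by concentration, and the remainder by the total weight removed, is the approach of Bottou et al. (2013); see also Ionides (2008). Ma et al. (2021) use a related split into a quadratic part and an $\ell_1$ remainder for off-policy evaluation. Here the cap is applied to empirical weights and leaves the estimator unchanged. Paying a factor $2^d$ to make $d$ and $\log(1/\delta)$ additive, as in step 3, is familiar from distribution learning (Canonne, 2020).

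The identity in Lemma 5 is a form of the doubly robust decomposition associated with augmented inverse probability weighting (Robins et al., 1994). Reducing a covariate set first through the treatment and then through the outcome appears, for exact independences, in de Luna et al. (2011). The approximate notions and the search procedures of Section 4 are due to Choo et al. (2025).
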